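\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Complex and balanced structures in arbitrary dimension]{Complex and balanced structures on a class of almost nilpotent solvmanifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
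We consider almost nilpotent Lie algebras whose nilradical has one-dimensional commutator. Fino and Paradiso classified the six-dimensional strongly unimodular ones admitting complex structures. We obtain the classification in every dimension, without unimodularity, under a splitting condition which is automatic when the nilradical is a Heisenberg algebra or the defining derivation is semisimple. We then determine which of the strongly unimodular ones admit balanced structures. Both answers are expressed through parities of multiplicities of Jordan blocks, and they contain the six-dimensional lists.

Finally, we prove that without the splitting condition both existence problems are NP-hard in this class, even for groups with lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a complex manifold of complex dimension $n$. A Hermitian metric with fundamental form $\omega$ is \emph{balanced} when $d\omega^{n-1}=0$. Many compact non-K\"ahler examples are \emph{solvmanifolds} $\Gamma\backslash G$, with $G$ a simply connected solvable Lie group, $\Gamma$ a lattice and $J$ induced by a complex structure on the Lie algebra $\g$. In this situation $\g$ is strongly unimodular \cite{Gar}, and a balanced metric exists only if an invariant one does \cite{FG}. One is thus led to ask which Lie algebras carry complex structures and which carry balanced ones.

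Most answers concern low dimensions, such as the six-dimensional nilpotent case \cite{Sal}; see \cite{BMT} for recent work on two-step nilpotent algebras. For \emph{almost abelian} Lie algebras, complex and balanced structures were characterized in \cite{LRV} and \cite{FP1}. Those admitting complex structures were classified in all dimensions by Arroyo, Barberis, D\'iaz, Godoy and Hern\'andez \cite{ABDGH}, in terms of Jordan forms.

The next class consists of the \emph{almost nilpotent} Lie algebras $\g=\n\rtimes_D\R$ whose nilradical $\n$ has one-dimensional commutator $\n^1$. Fino and Paradiso \cite{FP2} described their Hermitian structures by algebraic data. In the six-dimensional strongly unimodular case they listed the algebras admitting complex structures, and those admitting balanced structures when $J\n^1$ is orthogonal to or contained in $\n$. They completed the study of dimension six in \cite{FP3}. These lists are obtained by going through the known six-dimensional solvable Lie algebras, and to our knowledge no classification was available in higher dimension. In this paper we give one. We borrow from \cite{FP2} the distinction between the cases $J\n^1\not\subset\n$ and $J\n^1\subset\n$, and from \cite{ABDGH} the idea of following the Jordan form when an invariant hyperplane is enlarged to the whole space.

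In Section \ref{sec-char} we characterize integrability and settle the case $J\n^1\not\subset\n$ with no further hypothesis (Theorem \ref{thm-one}).

Section \ref{sec-class} contains the main result, Theorem \ref{thm-cpx}. It lists, in every dimension, the algebras admitting a complex structure among those we call \emph{separated}. These include all the algebras with Heisenberg nilradical and all those with semisimple $D$. There are three families, and one of them has no strongly unimodular member of dimension six.

In Section \ref{sec-bal} we classify the separated strongly unimodular algebras admitting balanced structures, with no restriction on the position of $J\n^1$ (Theorem \ref{thm-bal}).

Finally, in Section \ref{sec-hard} we ask whether a comparable list exists without separatedness. Unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in polynomial time does, either for complex or for balanced structures (Theorem \ref{thm-hard}). The SKT and generalized K\"ahler structures and the flows studied in \cite{FP2} are not treated here.

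\section{Characterization of complex structures}\label{sec-char}

Throughout, $\g$ is an even-dimensional real Lie algebra whose nilradical $\n$ has codimension one and commutator $\n^1=\R z$. We write $[u,v]=\eta(u,v)z$ for $u,v\in\n$. The centre $\z$ of $\n$ is the radical of $\eta$ and contains $z$. Set
\[
V=\n/\R z,\qquad R=\z/\R z,\qquad S=\n/\z=V/R,\qquad \dim S=2l,
\]
so that $\n\cong\h_{2l+1}\oplus R$. A bar denotes an image in $V$ or $S$. Fix $t\in\g\setminus\n$ and let $D=\operatorname{ad}_t|_\n$. Then $Dz=az$ for some $a\in\R$, and
\begin{equation}\label{der}
\eta(Du,v)+\eta(u,Dv)=a\,\eta(u,v).
\end{equation}
Replacing $t$ by $t+w$, $w\in\n$, turns $D$ into $D+\eta(w,\cdot)z$. This does not affect the operators induced on $\z,V,R,S$, which we also denote by $D$. The algebra $\g$ is strongly unimodular exactly when $a=\operatorname{tr}D=0$.

By a \emph{module} we mean a real vector space $M$ with an endomorphism $D$ and a possibly degenerate $2$-form $\eta$ satisfying \eqref{der}. It is \emph{even} if it has a \emph{compatible} complex structure $I$, that is, one with $ID=DI$ and $\eta(I\cdot,I\cdot)=\eta$. Write $M=M_r\oplus M_c$, where $M_r$ and $M_c$ are the sums of the generalized eigenspaces for the real and the non-real eigenvalues. By \eqref{der}, $\eta$ pairs the eigenvalue $\lambda$ only with $a-\lambda$. Hence this sum is orthogonal. Moreover $M_c$ is even: let $I$ act as $\pm i$ on the generalized eigenspaces with $\pm\operatorname{Im}\lambda>0$.

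Let $B_k(b)$ denote the Jordan block of size $k$ with eigenvalue $b\in\R$. We define $\chi(M)$ as the formal sum, with coefficients modulo $2$, of the Jordan blocks of $D$ on $M_r$. It records which blocks occur an odd number of times. The elements
\[
e_k(b)=B_k(b)+B_{k-1}(b),\qquad k\geq1,\quad B_0(b)=0,
\]
are linearly independent. The \emph{height} of an eigenvector $v\in M$ with eigenvalue $b$ is the largest $k$ such that $v\in(D-b)^{k-1}M$. In a suitable Jordan basis, $v$ is the last vector of a chain of length $k$. In particular, $k=1$ if and only if $\R v$ has an invariant complement. We denote by $m$ \emph{the height of $z$ in $\z$}.

\begin{lemma}\label{lem-chi}
\begin{enumerate}
\item[(i)] $D$ commutes with a complex structure on $M$ if and only if $\chi(M)=0$.
\item[(ii)] If $v$ is an eigenvector with eigenvalue $b$ and height $k$, then $\chi(M)=\chi(M/\R v)+e_k(b)$.
\item[(iii)] Let $M'$ be an invariant hyperplane with $D=b$ on $M/M'$, and let $k$ be least such that $\ker(D-b)^k\not\subset M'$. Then $\chi(M)=\chi(M')+e_k(b)$.
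\end{enumerate}
\end{lemma}
\begin{proof}
A complex Jordan block with real eigenvalue is the sum of two equal real ones, which gives (i). For (ii), use a Jordan basis through $v$. Part (iii) is (ii) for the transpose of $D$.
\end{proof}

We shall often use that a complex subspace of real codimension at most one is the whole space.

Let $J$ be an almost complex structure on $\g$. Then $\kk=\n\cap J\n$ is a hyperplane of $\n$. Any $x\in\n\setminus\kk$ can be rescaled so that $Jx\in t+\n$, and we may then assume $t=Jx$. Define
\[
D'\colon\kk\to\g,\qquad D'u=Du-\eta(x,u)Jz .
\]
The following is a basis-free form of the conditions in \cite[Section 2]{FP2}.

\begin{proposition}\label{prop-int}
$J$ is integrable if and only if $\eta|_\kk$ is $J$-invariant and $D'J=JD'$ on $\kk$.
\end{proposition}
\begin{proof}
The Nijenhuis tensor $\mathcal N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]$ is skew and antilinear in each argument. So it vanishes if and only if, for $u,v\in\kk$, the following do:
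\begin{align*}
\mathcal N(u,v)&=\big(\eta(Ju,Jv)-\eta(u,v)\big)z-\big(\eta(Ju,v)+\eta(u,Jv)\big)Jz,\\
\mathcal N(x,u)&=DJu-JDu-\eta(x,Ju)Jz-\eta(x,u)z=D'Ju-JD'u.\qedhere
\end{align*}
\end{proof}

From now on $J$ is integrable, and $\rr$ is the radical of $\eta|_\kk$, a $J$-invariant subspace. We distinguish two cases: (1) $Jz\notin\n$, and (2) $Jz\in\n$.

\subsection{Case (1)}
Take $x\in\R z$, so that $D'=D$. The subspace $D\kk\subset\n$ is $J$-invariant, hence lies in $\kk$. Thus $\n=\R z\oplus\kk$ is an invariant splitting and $\kk\cong V$ is even. It follows that
\begin{equation}\label{one}
m=1,\qquad \chi(\z)=B_1(a),\qquad S\cong\kk/\rr\ \text{ is even}.
\end{equation}

\begin{theorem}\label{thm-one}
$\g$ admits a complex structure with $J\n^1\not\subset\n$ if and only if $m=1$ and $V$ is even. The module $V$ is even if and only if some $\eta$-skew endomorphism of $V$ commuting with $D$ has no real eigenvalue.
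\end{theorem}
\begin{proof}
Necessity has just been shown. If $m=1$, choose $\phi\in\n^*$ with $\phi(z)=1$ vanishing on $(D-a)\z$. Then $\phi\circ(D-a)=-\eta(w,\cdot)$ for some $w\in\n$. After replacing $t$ by $t+w$, the hyperplane $\kk=\ker\phi\cong V$ is invariant. Extend a compatible complex structure on $\kk$ by $Jz=t$ and apply Proposition \ref{prop-int}.

A compatible complex structure is an endomorphism as in the last claim. Conversely, given such an endomorphism, let $I$ act as $\pm i$ on its generalized eigenspaces according to the sign of the imaginary part. Then $I$ is compatible.
\end{proof}

\subsection{Case (2)}
Put $y=Jz\in\kk$. Since $z\in\rr$, also $y\in\rr$. As before $D'\kk\subset\kk$, so $(\kk,D',\eta)$ is an even module. The subspaces $\kk$ and $\rr$ are invariant under both $D'$ and $D$. From $D'z=az$ we get
\begin{equation}\label{Dy}
D'y=ay,\qquad Dy=(a+\eta(x,y))y .
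\end{equation}
The operators $D$ and $D'$ agree on $\z\cap\kk$ and on the quotient
\[
W=\kk/\langle z,y\rangle,
\]
which is therefore an even module.

\begin{proposition}\label{prop-two}
One of the following occurs.
\begin{enumerate}
\item[(2a)] $\z\not\subset\kk$. Then $\rr=\z\cap\kk$, the module $S$ is even, and we may take $x\in\z$, so that $D'=D$.
\item[(2b)] $\z\subset\kk$ and $y\notin\z$. Then $m=1$ and $\chi(\z)=B_1(a)$.
\item[(2c)] $\z\subset\kk$ and $y\in\z$.
\end{enumerate}
In cases {\rm(2b)} and {\rm(2c)} we have $\rr=\z\oplus\R u$ and $\kk=u^\perp$, where $\bar u$ is an eigenvector in $S$ and $\bar u^\perp/\R\bar u$ is even. In case {\rm(2b)} we may take $u=y$, and its eigenvalue is different from $a$.
\end{proposition}
\begin{proof}
In case (2a), $\n=\kk+\z$, so $\rr=\z\cap\kk$ and $S=\kk/\rr$. Otherwise $\kk/\z$ is an invariant hyperplane of the symplectic space $S$. It is therefore the orthogonal of an eigenvector $\bar u$, and $\kk/\rr=\bar u^\perp/\R\bar u$. In case (2b), $\eta(x,y)\neq0$, so \eqref{Dy} gives the last claim. Moreover, $\z$ is a $D'$-invariant hyperplane of $\rr$. Thus $\z\cap J\z$ is an invariant complex hyperplane of $\z$, and it does not contain $z$.
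\end{proof}

\begin{corollary}\label{cor-centre}
If $\g$ admits a complex structure, then $\chi(\z)=e_k(b)$ for some $k,b$. In case {\rm(2c)}, $b$ is the eigenvalue of $\bar u$.
\end{corollary}
\begin{proof}
In all cases, one of $(\z,D)$ and $(\rr,D')$ is an invariant hyperplane of the other. Apply Lemma \ref{lem-chi}.
\end{proof}

\section{Classification in arbitrary dimension}\label{sec-class}

The operator $N=D-\frac a2$ is infinitesimally symplectic on $S$. By the classical normal form \cite{Wil,BC}, $S_r$ is an orthogonal sum, with uniquely determined multiplicities, of the following modules.
\begin{itemize}
\item $H_k(b)=H_k(a-b)$, the sum of two dual Lagrangian blocks $B_k(b)$ and $B_k(a-b)$. Here either $b\neq\frac a2$, or $b=\frac a2$ and $k$ is odd.
\item $C^\epsilon_{2k}$, a single block $B_{2k}(\frac a2)$. Here $\epsilon=\pm$ is the sign of $\eta(N^{k-1}v,N^kv)$ for a generator $v$.
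\end{itemize}
We define $\psi(S)$ as the formal sum modulo $2$ of these summands, \emph{omitting the $H_k(\frac a2)$}. We set $H_0(b)=C_0^\epsilon=0$.

\begin{lemma}\label{lem-psi}
$S$ is even if and only if $\psi(S)=0$.
\end{lemma}
\begin{proof}
Let $I$ be compatible. For $b\ne\frac a2$, the multiplicity of $H_k(b)$ is even by Lemma \ref{lem-chi}. The multiplicities of $C_{2k}^\pm$ are the positive and negative indices of the symmetric form $\eta(N^{k-1}\cdot,N^k\cdot)$ on $\ker N^{2k}$. They are even because this form is $I$-invariant.

Conversely, $S_c$ is even, and so is any module of the form $M\oplus M$. For odd $k$, $H_k(\frac a2)$ is the tensor product of $\R^k$, carrying $D$ and a symmetric form, with the symplectic plane. So it is even too.
\end{proof}

\begin{lemma}\label{lem-red}
Suppose $\psi(S)\neq0$. Then $S$ contains an eigenvector $y$, with eigenvalue different from $a$ and with $y^\perp/\R y$ even, if and only if $\psi(S)$ equals, for some $k\geq1$, one of
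\begin{equation}\label{list}
H_k(b)+H_{k-1}(b)\ \ (b\neq\tfrac a2),\qquad C^\epsilon_{2k}+C^\epsilon_{2k-2}\ \ (a\neq0),\qquad C^+_{2k}+C^-_{2k}\ \ (a\neq0).
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ have eigenvalue $b$ and height $k$. We compute the effect of passing from $S$ to $y^\perp/\R y$. If $b\neq\frac a2$, Lemma \ref{lem-chi}(ii) shows that one $H_k(b)$ is replaced by $H_{k-1}(b)$.

Let $b=\frac a2$; this differs from $a$ exactly when $a\ne0$. Write $y=N^{k-1}v$. The form $\beta=\eta(\cdot,N^{k-1}\cdot)$ on $\ker N^k$ is symmetric for even $k$ and skew for odd $k$. If $\beta(v,v)\neq0$, then $v$ generates an orthogonal summand $C_k^\epsilon$. It is replaced by $C^\epsilon_{k-2}$, generated by $Nv$.

Suppose $\beta(v,v)=0$. Since $y\notin N^kS=(\ker N^k)^\perp$, there is $w\in\ker N^k$ with $\beta(w,v)\neq0$. The Gram matrix of the vectors $N^iv,N^iw$, $0\le i<k$, is block anti-triangular with invertible anti-diagonal blocks. So $v,w$ generate an orthogonal summand with two Jordan blocks of size $k$. It is replaced by two blocks of size $k-1$, generated by $v$ and $Nw$. For even $k$, as $\beta(v,v)=0$, this replaces $C_k^+\oplus C_k^-$ by $H_{k-1}(\frac a2)$. For odd $k$, as $\eta(Nw,N^{k-1}w)=0$, it replaces $H_k(\frac a2)$ by $C^+_{k-1}\oplus C^-_{k-1}$.

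Necessity now follows from Lemma \ref{lem-psi}. Conversely, suppose $\psi(S)$ is in \eqref{list}. Then $H_k(b)$, $C_{2k}^\epsilon$ or $C_{2k}^+\oplus C_{2k}^-$, respectively, is a summand of $S$. In the first case take an eigenvector of $H_k(b)$ whose eigenvalue, $b$ or $a-b$, is not $a$. In the second take an eigenvector of $C^\epsilon_{2k}$. In the third take $y=N^{2k-1}v\neq0$ with $\eta(v,y)=0$.
\end{proof}

We call $\g$ \emph{separated} if $R_r$ has a $D$-invariant complement in $V_r$. This holds in each of the following situations:
\begin{itemize}
\item $\n$ is a Heisenberg algebra, or more generally its factor $\h_{2l+1}$ can be chosen to be an ideal of $\g$;
\item $D$ is semisimple on $V$;
\item $R$ and $S$ have no common real eigenvalue.
\end{itemize}
We identify the complement with $S_r$. Lift it to a subspace of $\n_r$, again denoted $S_r$. The $z$-component of $D|_{S_r}$ equals $-\eta(w,\cdot)$ for some $w\in S_r$. After replacing $t$ by $t+w$, we obtain an orthogonal $D$-invariant decomposition
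\begin{equation}\label{normal}
\n=\z_r\oplus S_r\oplus\n_c .
\end{equation}

\begin{lemma}\label{lem-2c}
Let $\g$ be separated, let $J$ be as in case {\rm(2c)}, and let $b$ be the eigenvalue of $\bar u$. Then $S$ is the orthogonal sum of an even module and a two-dimensional module containing $\bar u$. Moreover,
\begin{equation}\label{condC}
\text{either}\quad\chi(\z)=B_1(b)\text{ and }z\in(D-b)\z,\qquad\text{or}\quad b=a,\ \chi(\z)=e_2(a)\text{ and }m\leq2 .
\end{equation}
\end{lemma}
\begin{proof}
Choose $u$ so that $\eta(x,u)=1$ and its image in $V$ lies in $S_r$. We have
\[
W_r=(R_r/\R\bar y)\oplus(\bar u^\perp\cap S_r),
\]
and the radical of this module is $\rho=(R_r/\R\bar y)\oplus\R\bar u$. The subspaces $(D-b)\rho\subset\rho\cap(D-b)W_r$ are both complex. If $\bar u$ belonged to $(D-b)\bar u^\perp$, their dimensions would differ by one. So $\bar u$ has height one in $\bar u^\perp$, that is, $\bar u^\perp=\R\bar u\oplus S'$ with $S'$ invariant. The module $S'\cong\bar u^\perp/\R\bar u$ is non-degenerate and even, which proves the first claim.

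Next, $Du\in bu+\R z$, so $(D'-b)u=-y'$ with $y'\in y+\R z$. The complex line through $y'$ is $\langle z,y\rangle$. If $y'\in(D-b)\z$, then $\ker(D'-b)|_\rr\not\subset\z$, and $\chi(\z)=B_1(b)$ by Lemma \ref{lem-chi}(iii). In this case $(D-b)\z=(D'-b)\rr$ is complex, so it contains $z$.

If $y'\notin(D-b)\z$, then $b=a$, because $Dy'=ay'$. Now $\ker(D'-a)|_\rr\subset\z$ and $(D'-a)^2u=0$, so $\chi(\z)=e_2(a)$. The complex subspace $(D'-a)^2\rr=(D-a)^2\z$ does not contain $y'$, hence it does not contain $z$. Thus $m\le2$.
\end{proof}

\begin{theorem}\label{thm-cpx}
Let $\g$ be a separated almost nilpotent Lie algebra of any even dimension with $\dim\n^1=1$. Then $\g$ admits a complex structure if and only if one of the following holds.
\begin{enumerate}
\item[(A)] $\psi(S)=0$, and $\chi(\z)=B_k(b)+B_{k-1}(b)$ for some $k\geq1$ and $b\in\R$.
\item[(B)] $\psi(S)$ is one of the sums \eqref{list}, $\chi(\z)=B_1(a)$ and $m=1$.
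\item[(C)] For some $b$ satisfying \eqref{condC}, either $b\ne\frac a2$ and $\psi(S)=H_1(b)$, or $b=\frac a2$ and $\psi(S)=C_2^\pm$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J$ be a complex structure. If $\psi(S)=0$, Corollary \ref{cor-centre} gives (A). Otherwise $S$ is not even, so we are in case (2b) or (2c). Case (2b) gives (B) by Lemma \ref{lem-red}, and case (2c) gives (C) by Lemma \ref{lem-2c}.

For the converse we start from \eqref{normal} and verify Proposition \ref{prop-int}. Suppose $\n$ is an orthogonal invariant sum $\n_0\oplus E$, with $z\in\n_0$ and $E$ even. It suffices to construct $J$ on $\n_0\oplus\R t$, since we may then add $E$ to $\kk$ with any compatible complex structure. We use this to discard even summands, beginning with $\n_c$.

(A) Discard $S_r$. Let $x$ be the first vector of a Jordan chain in $\z_r$ of type $B_k(b)$, and let $\kk$ be spanned by the other vectors of the Jordan basis. Then $\chi(\kk)=0$. Take a complex structure on $\kk$ commuting with $D$, and set $Jx=t$.

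(B) Here $\z_r$ is the sum of $\R z$ and an even module, so we may assume $\n=\R z\oplus S_r$. Let $y\in S_r$ be given by Lemma \ref{lem-red}, with eigenvalue $b\neq a$. Choose $x\in S_r$ with $\eta(x,y)=b-a$, and let $W=\langle x,y\rangle^\perp\cap S_r$. For $w\in W$ write $Dw=D_Ww+\gamma(w)y$ with $D_Ww\in W$. The module $(W,D_W)\cong y^\perp/\R y$ has a compatible complex structure $I$. Let $w_0\in W$ satisfy $\eta(w_0,\cdot)=\gamma\circ I$ on $W$. Put $\kk=\langle z,y\rangle\oplus W$ and
\[
Jz=y,\qquad J|_W=I,\qquad Jx=t+w_0 .
\]
Then $D'z=az$, $D'y=ay$ and $D'w=D_Ww+\gamma(Iw)z+\gamma(w)y$. Hence $D'$ commutes with $J$.

(C) We may assume $S_r=\langle x,u\rangle$, with $Du=bu$ and $\eta(x,u)=1$. Put $\kk=\z_r\oplus\R u$, on which $\eta$ vanishes.

In the first alternative of \eqref{condC}, $\z_r=\R v\oplus E$ with $Dv=bv$, $\chi(E)=0$ and $z\in(D-b)E$. Let $J|_E$ be a complex structure commuting with $D$. Then $Jz=(D-b)w$ for some $w\in E$. Set $Jx=t$ and $Jv=u+w$. Since $D'(u+w)=b(u+w)$, the map $D'$ commutes with $J$.

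In the second alternative, choose a Jordan basis through $z$ and discard an even summand. This reduces us to $\z_r=\langle z,y,v\rangle$ with $Dy=ay$, where $(D-a)v=y$ if $m=1$ and $(D-a)v=z$ if $m=2$. Set $Jz=y$ and $Jx=t+2x$. Then $(D'-a)u=2z-y$. So $D'-a$ vanishes on $\langle z,y\rangle$ and maps $\langle u,v\rangle$ isomorphically onto $\langle z,y\rangle$. Define $J$ on $\langle u,v\rangle$ so that this isomorphism is complex linear.
\end{proof}

\begin{corollary}
If the nilradical of $\g$ is a Heisenberg algebra, then $\g$ admits a complex structure if and only if $\psi(S)$ is zero or one of the sums \eqref{list}.
\end{corollary}
\begin{proof}
Here $\z=\R z$, so $\g$ is separated, $m=1$ and $\chi(\z)=B_1(a)$. In particular \eqref{condC} fails.
\end{proof}

\begin{remark}\label{rem-six}
Let $\g$ be six-dimensional, strongly unimodular and not separated. Then $R$ and $S$ are two-dimensional and traceless, with a common real eigenvalue $b$. We have $b\ne0$, because $\g$ is not nilpotent. So $\chi(\z)=B_1(0)+B_1(b)+B_1(-b)$, and Corollary \ref{cor-centre} excludes complex structures. Theorem \ref{thm-cpx} therefore recovers the full list of Lie algebras in \cite[Section 3]{FP2}; see the Appendix.
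\end{remark}

\section{Balanced Hermitian structures}\label{sec-bal}

In this section $\g$ is strongly unimodular, so $a=0$. Given a complex structure $J$, consider the Hermitian form $q(u)=\eta(u,Ju)$ on $\kk$. Its real rank is that of $\eta|_\kk$.

\begin{lemma}\label{lem-bal}
$J$ admits a balanced metric if and only if there are $X\in\n\setminus\kk$ and a complex basis $\{u_j\}$ of $\kk$ such that
\begin{equation}\label{bal}
[JX,X]=\sum\nolimits_j q(u_j)\,z .
\end{equation}
\end{lemma}
\begin{proof}
By the formula for the Lee form \cite[Lemma 6.1]{FP2}, a Hermitian metric on a unimodular Lie algebra is balanced if and only if $\sum_j[X_j,JX_j]=0$ for a unitary basis $\{X_j\}$. Every metric has a unitary basis of the form $\{u_j\}\cup\{X\}$, and every such complex basis is unitary for some metric.
\end{proof}

If $q$ is indefinite, the basis can be chosen so that $\sum q(u_j)=0$. If $q$ is semidefinite and non-zero, this sum never vanishes.

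\begin{lemma}\label{lem-flip}
An even module $M$ with $a=0$ and $\operatorname{rank}\eta\geq4$ has a compatible complex structure for which $q$ is indefinite.
\end{lemma}
\begin{proof}
Suppose $q$ is semidefinite for $I$. Then $D$ induces a skew-Hermitian operator on the quotient by the radical. Hence the generalized eigenspaces $M_\lambda$ of the $I$-linear map $D$ are mutually orthogonal, and $(D-\lambda)M_\lambda$ lies in the radical. Order the generators of the Jordan chains of $M_\lambda$ by non-decreasing length. Subtracting from each a combination of the preceding ones makes them orthogonal, and they still generate a Jordan basis. So $M$ is an orthogonal sum of complex Jordan blocks, on each of which $\eta$ has rank at most $2$. At least two blocks have $q\ne0$. Replace $I$ by $-I$ on one of them.
\end{proof}

\subsection{Case (1)}
As for complex structures, separatedness is not needed here.

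\begin{theorem}\label{thm-balone}
$\g$ admits a balanced structure with $J\n^1\not\subset\n$ if and only if $m=1$, $V$ is even and $l\geq2$.
\end{theorem}
\begin{proof}
Take $t=Jz$ and write $X=sz+w$ with $w\in\kk$. Then $[JX,X]=sDw-q(w)z$, with $Dw\in\kk$. So \eqref{bal} gives $q(w)+\sum q(u_j)=0$. As $q\neq0$, it is indefinite, and $l\geq2$. Conversely, by Lemma \ref{lem-flip} the construction of Theorem \ref{thm-one} can be made with $q$ indefinite. Then take $X=z$.
\end{proof}

\subsection{Case (2)}
Adding this case, we obtain the classification.

\begin{theorem}\label{thm-bal}
Let $\g$ be a separated strongly unimodular almost nilpotent Lie algebra of any even dimension with $\dim\n^1=1$. Then $\g$ admits a balanced structure if and only if $\psi(S)=0$ and one of the following holds.
\begin{enumerate}
\item[(a)] $\chi(\z)=B_1(0)$, and $l\geq2$ or $m\geq2$.
\item[(b)] $\chi(\z)=B_1(0)+B_2(0)$ and $m=2$.
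\item[(c)] $\chi(\z)=B_1(0)+B_2(0)$, $m=1$, and $H_1(0)$ is a summand of $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Necessity.} Case (1) gives $\psi(S)=0$ and (a), by \eqref{one} and Theorem \ref{thm-balone}. In case (2), equation \eqref{bal} gives $D\bar X=0$ in $V$.

Suppose first that $\z\subset\kk=u^\perp$. Then $\eta(X,u)\neq0$, and \eqref{der} shows that $\bar u$ has eigenvalue $0=a$. So we are in case (2c). The plane $\langle\bar X,\bar u\rangle\subset S$ is a summand $H_1(0)$ whose orthogonal complement is even. Hence $\psi(S)=0$, and \eqref{condC} with $b=0$ yields (a), (b) or (c).

Now consider case (2a). Here $\psi(S)=0$ and $Dy=0$. As $D$ vanishes on $\z/\rr\cong\n/\kk$, we have $\chi(\z)=e_k(0)$, with $k$ least such that $\ker D^k\cap\z\not\subset\rr$.

We claim that there is $x\in\z\setminus\rr$ such that either $Dx\in\R z$, or $Dx\in\langle z,y\rangle$ and $H_1(0)$ is a summand of $S$. Let $\ell\in V^*$ have kernel $\kk/\R z$, so that $\ell\circ D=0$. Write $\bar X=v+w$ with $v\in R_r$ and $w\in S_r$; both lie in $\ker D$. If $\ell(v)\neq0$, let $x$ be a lift of $v$. Otherwise $\ell(w)\neq0$. Then $w$ has height one in $S$, so $H_1(0)$ is a summand. The complex linear projection $W\to S$ sends $\ker D|_W$ to a complex subspace of $\ker D|_S$. This subspace contains the hyperplane $\ker\ell\cap\ker D|_{S_r}$, so it is all of $\ker D|_S$. Thus there is $v'\in R$ with $\ell(w-v')=0$ and $D(w-v')\in\R\bar y$. A lift $x$ of $v'$ proves the claim.

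In particular $D^2x=0$, so $k\leq2$. Suppose $k=2$. Then $Dx\notin D\rr$, so the complex subspace $D\rr$ does not contain $z$. As $D^2\z\subset D\rr$, we get $m\leq2$. If $m=1$, then $Dx\notin\R z$, and $H_1(0)$ is a summand of $S$. So (b) or (c) holds.

Suppose $k=1$. To get (a), we assume $l=1$ and prove $m\geq2$. Choose $x\in\z\setminus\rr$ with $Dx=0$, and take $t=Jx$. After rescaling \eqref{bal}, we may write $X=x+w$ with $w\in\kk$. Then \eqref{bal} reads $Dw=cz$, where $c=q(w)+\sum q(u_j)$. Since $l=1$, the form $q$ is semidefinite and non-zero, so $c\neq0$. As $DJw=cy$, we get $\bar y\in R_r\cap DV_r$, and this space equals $DR_r$ by separatedness. So the complex subspace $D\rr=D\z$ meets $y+\R z$. It therefore contains $z$, and $m\geq2$.

\emph{Sufficiency.} We use \eqref{normal}, in which $E=S_r\oplus\n_c$ is even and $\eta|_E$ has rank $2l$.

(a) Write $\z_r=\R x\oplus E'$ with $Dx=0$ and $\chi(E')=0$. Take a compatible complex structure on $\kk=E'\oplus E$ preserving both summands, and set $Jx=t$. If $l\geq2$, we may assume that $q$ is indefinite by Lemma \ref{lem-flip}, and take $X=x$. If $m\geq2$, then $z=Dw$ with $w\in E'$. The vector $X=x+cw$ satisfies $[JX,X]=cz$, with $c$ arbitrary.

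(b) Write $\z_r=\langle x,z,y\rangle\oplus E'$ with $Dx=z$, $Dy=0$ and $\chi(E')=0$. Take a compatible complex structure on $\kk=\langle z,y\rangle\oplus E'\oplus E$, and a basis with $c=\sum q(u_j)\neq0$. Set $X=cx$ and $JX=t$.

(c) Write $S_r$ as the sum of $H_1(0)=\langle x,u\rangle$ and an even module. The last construction in the proof of Theorem \ref{thm-cpx} applies, with $a=b=0$ and $m=1$. There $D'v=y$ and $D'(u+v)=2z$, which gives $Ju=\frac12(u+5v)$. For $X=x+cu$ we find
\[
[JX,X]=\big[t+2x+\tfrac c2(u+5v),\,x+cu\big]=\tfrac32c\,z ,
\]
so \eqref{bal} holds for a suitable $c$.
\end{proof}

\begin{corollary}
A unimodular $\g$ with nilradical $\h_{2l+1}$ admits a balanced structure if and only if $l\geq2$ and $\psi(S)=0$.
\end{corollary}
\begin{proof}
Here $\operatorname{tr}D=(l+1)a$, so $\g$ is strongly unimodular. Apply Theorem \ref{thm-bal} with $\z=\R z$.
\end{proof}

\section{The non-separated case}\label{sec-hard}

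Without separatedness, Theorem \ref{thm-cpx} already fails in dimension eight.

\begin{example}
Let $\n=\langle z,u_1,u_2,u_3,v_1,v_2,v_3\rangle$, with the single bracket $[u_1,v_1]=z$. Set $Dz=0$, $Du_1=u_1+u_2$, $Dv_1=-v_1+v_2$, and $Du_j=u_j$, $Dv_j=-v_j$ for $j=2,3$. Then $\psi(S)=H_1(1)$, $\chi(\z)=B_1(0)$ and $m=1$, as in (B). However, there is no complex structure. Cases (1) and (2a) are excluded because $S$ is not even. Case (2b) is excluded because every eigenvector of $V$ lies in $R$. Case (2c) is excluded by Corollary \ref{cor-centre}.
\end{example}

We now show that the general problem contains \textsc{Partition}, which is NP-complete \cite{Kar}: given positive integers $c_1,\dots,c_r$, $r\geq2$, decide whether
\begin{equation}\label{part}
\pm c_1\pm\dots\pm c_r=0\quad\text{for some choice of signs.}
\end{equation}
Two known ideas guide the construction. Finding a matrix of low rank in an affine space is hard \cite{BFS}, and invariant subspaces of nilpotent operators can encode arbitrary problems of linear algebra (see \cite{RS}). No result from these two papers is needed.

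Call a real subspace $L$ of a complex vector space \emph{nearly complex} if $\dim(L+IL)\leq\dim L+1$. Equivalently, $L\cap IL$ has codimension at most one in $L$. This holds whenever $L$ contains, or is contained in, a complex subspace with codimension at most one. The property passes to complex linear images.

Consider the complex symmetric $r\times r$ matrices $(\mu_{ij})$ with $\mu_{ii}=1$ and $\sum_jc_j\mu_{1j}=0$. They form an affine space $Z_0+K$, with $Z_0$ rational and $K$ a complex vector space. It contains a matrix of rank at most one if and only if \eqref{part} holds. Indeed, such a matrix has $\mu_{1j}^2=1$, and conversely a sign vector $\epsilon$ gives $\epsilon\epsilon^t$.

Regard $F=\C^r\oplus\C\oplus\C^r$ as a real vector space, of dimension $d=4r+2$. Let $\mathcal B$ consist of the maps
\[
(p,s,p')\mapsto(\lambda p,\ \lambda s+\alpha\bar p,\ \lambda p'+\bar s\,w+Zp+Z'\bar p),
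\]
where $\lambda\in\C$, $\alpha$ is a complex row vector, $w\in\C^r$, $Z$ is any complex matrix and $Z'\in K$. In a composite of two such maps, the matrix in the position of $Z'$ is $\lambda_1Z_2'+\bar\lambda_2Z_1'\in K$. So $\mathcal B$ is a real algebra, and it contains the complex scalars. Let
\[
L=\{(p,s,Z_0\bar p):p\in\C^r,\ s\in\R\},\qquad\dim L=2r+1 .
\]

\begin{lemma}\label{lem-h1}
$L$ is nearly complex for some complex structure $I\in\mathcal B$ if and only if \eqref{part} holds.
\end{lemma}
\begin{proof}
Up to the sign of $I$, we have $\lambda=i$. Since $I(0,1,0)\notin L$, an $I$-invariant hyperplane of $L$ has the form
\[
L'=\{(p,\ \beta\bar p+\bar\beta p,\ Z_0\bar p):p\in\C^r\}
\]
for a row vector $\beta$. Comparing linear and antilinear parts in $p$, we see that $L'$ is invariant if and only if
\[
\alpha=-2i\beta,\qquad Z=-w\bar\beta,\qquad 2iZ_0+Z'=-w\beta .
\]
These equations can be solved exactly when $Z_0+K$ contains a matrix of rank at most one. For any solution, $I^2=-1$ holds on $L'$ and on its complement $0\oplus\C\oplus\C^r$, so $I$ is a complex structure.
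\end{proof}

Identify $E=\operatorname{End}_\R(F)$ with $F^d$, by columns, and let $\kappa=d+2$. Let $E_1,\dots,E_d$ be the $d$ copies of $F$, let $E_{d+1}$ be the diagonal, and let $E_\kappa=\mathcal B$. We regard $L$ as a subspace of $E_1$. The endomorphisms of $E$ preserving all the $E_j$ are the left multiplications by elements of $\mathcal B$. So \eqref{part} is equivalent to:
\begin{equation}\label{star}
\text{$E$ has a complex structure making all $E_j$ complex and $L$ nearly complex.}
\end{equation}
In any case, left multiplication by $i$ is a complex structure $I_0$ preserving all the $E_j$.

Let $A=A_0\oplus\dots\oplus A_\kappa$, where $A_0=L\oplus\R$ and $A_j=E_j$ for $j\geq1$. All these summands have even dimension. Let $\tau$ be the coordinate on the summand $\R$, and let $\Lambda$ be the kernel of the surjection
\[
A\to E\oplus\R,\qquad\big((f_0,\tau),f_1,\dots,f_\kappa\big)\mapsto(f_0+\dots+f_\kappa,\tau).
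\]
Its dimension is odd.

\begin{lemma}\label{lem-h2}
Condition \eqref{part} holds if and only if $\Lambda$ is nearly complex for a complex structure on $A$ preserving each $A_j$. In that case one can arrange that $\Lambda=\Lambda^+\cap\ker\tau$, with $\Lambda^+$ complex and $\dim\Lambda^+=\dim\Lambda+1$.
\end{lemma}
\begin{proof}
Assume \eqref{star}, and write $L+IL=L\oplus\R f$. Identify $A_0$ with this complex space by $(f_0,\tau)\mapsto f_0+\tau f$. Then take for $\Lambda^+$ the kernel of the sum map $A\to E$.

Conversely, let $\Lambda^+=\Lambda+I\Lambda$. The image of $A_1\oplus\dots\oplus A_\kappa$ in $A/\Lambda=E\oplus\R$ is $E$. Its image in $A/\Lambda^+$ is complex and has codimension at most one, so it is everything. Thus $E\to A/\Lambda^+$ is an isomorphism, which makes $E$ a complex space. The images $E_j$ of the $A_j$, $j\ge1$, are complex. The image of $A_0$ is complex and contains $L$ with codimension at most one. This is \eqref{star}.
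\end{proof}

We now build the Lie algebra. Let $\nu=\kappa+1$ and
\[
Y=\bigoplus_{j=0}^\kappa A_j\otimes\R[T]/(T^{\nu+2j+1}),\qquad Q=\bigoplus_{j=0}^\kappa A_j\otimes(T^j)\subset Y .
\]
Identifying $A_j$ with $A_j\otimes T^j$, we have $Q=A\oplus TQ$. Let $U=\Lambda\oplus TQ$, and let $U^0\subset Y^*$ be its annihilator. Define
\[
\n=\langle z,y,z',y'\rangle\oplus\R^2\oplus Y\oplus U^0 ,
\]
whose only non-trivial brackets are $[\phi,v]=\phi(v)z$ for $\phi\in U^0$, $v\in Y$. Let $D$ be the derivation given by
\[
Dz=Dy=0,\quad Dz'=z,\quad Dy'=y,\quad D|_{\R^2}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad D|_Y=T,\quad D|_{U^0}=-T^* .
\]
The centre of $\n$ is $\z=\langle z,y,z',y'\rangle\oplus\R^2\oplus U$. The algebra $\g=\n\rtimes_D\R$ is even-dimensional and strongly unimodular, with nilradical $\n$. Its dimension is polynomial in $r$, and rational structure constants for it can be computed in polynomial time.

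\begin{theorem}\label{thm-hard}
The simply connected Lie group of $\g$ has a lattice, and the following are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{part} holds;
\item[(ii)] $\g$ admits a balanced structure;
\item[(iii)] $\g$ admits a complex structure.
\end{enumerate}
Hence the existence of complex structures and that of balanced structures are both NP-hard to decide for almost nilpotent Lie algebras with $\dim\n^1=1$ whose groups have lattices.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Extend the complex structure of Lemma \ref{lem-h2} to a complex structure $I$ on $Y$ commuting with $T$. The subspace $U^+=\Lambda^+\oplus TQ$ is complex. Let $x\in Y^*$ equal $\tau$ on $A_0\otimes1$ and vanish on $TY$ and on the summands with $j\geq1$. Then $U^0=(U^+)^0\oplus\R x$ and $Dx=0$. For $v\in Y$ put $\tilde v=v+x(v)y'$. Define $J$ by $J=D$ on $\R^2$ and
\[
Jx=t,\quad Jz=y,\quad Jz'=y',\quad J\tilde v=\widetilde{Iv},\quad J\phi=-\phi\circ I\quad(\phi\in(U^+)^0).
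\]
The form $\eta|_\kk$ is $J$-invariant. Moreover $D'\tilde v=Tv=\widetilde{Tv}$, and $D'=D$ on the other summands of $\kk$. So $J$ is integrable. The vector $X=x+cz'$ satisfies $[JX,X]=cz$, so Lemma \ref{lem-bal} gives a balanced metric.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We first compute $\chi(V)$. We have $\chi(Y)=0$. The space $T(Y/U)$ is the quotient of $TY$ by $TQ\oplus(\Lambda\cap(A_1\oplus\dots\oplus A_\kappa))$. It therefore has a complex structure commuting with $T$, induced by $I_0$ and any complex structure on $A_0$. Thus $T^i(Y/U)$ has even dimension for $i\geq1$, whereas $Y/U$ has odd dimension. It follows that $\chi(U^0)=\chi(Y/U)=B_1(0)$. The vectors $z'$ and $y,y'$ contribute $B_1(0)$ and $B_2(0)$, so
\[
\chi(V)=B_2(0)=e_1(0)+e_2(0).
\]

Let $J$ be a complex structure. Since $V$ is not even, we are in case (2), and $\chi(W)=0$. Apply Lemma \ref{lem-chi} to the eigenvector $\overline{Jz}$ of $\bar\kk=\kk/\R z$ and to the hyperplane $\bar\kk\subset V$. By the independence of the $e_k(b)$, both eigenvalues are $0$ and both integers $k$ are at most $2$. That is,
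\[
D\overline{Jz}=0,\qquad\overline{Jz}\notin D^2\bar\kk,\qquad V=\bar\kk+\ker D^2 .
\]
So $D^2$ induces a surjection $W\to D^2V$ whose kernel is the complex subspace $\ker D^2|_W$. This gives $D^2V$ a complex structure commuting with $D$, for which $D^2\bar\rr$ is complex. One of $\rr$ and $\z$ is a hyperplane of the other, so $D^2R$ is nearly complex.

Apply $D^{\nu-2}$ and project onto the generalized kernel of $D$; both maps are complex linear. Note that $D^\nu U^0=0$, because $T^\nu Y\subset U$. We obtain a complex structure commuting with $T$ on
\[
\hat Y=T^\nu Y\cong\bigoplus\nolimits_jA_j\otimes\R[T]/(T^{2j+1}),
\]
for which $T^\nu U$ is nearly complex. The subspaces $Q_j=T^j\ker(T^{2j+1}|_{\hat Y})$ are complex. The component of $Q_j$ in the $i$-th summand is $A_i\otimes(T^j)$ if $i\leq j$, and $A_i\otimes(T^{2i-j})$ if $i>j$. Hence $\hat Q=T^\nu Q$ equals $\sum_j Q_j$ and is complex. In the complex space $\hat Q/T\hat Q=A$, the image of $Q_j$ is $A_j$ and the image of $T^\nu U$ is $\Lambda$. Lemma \ref{lem-h2} now gives \eqref{part}.

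It remains to find a lattice. Let $D_0$ be the nilpotent part of $D$, so that $e^{2\pi D}=e^{2\pi D_0}$. The nilpotent Lie algebra $\n\rtimes_{D_0}\R$ is rational. By Malcev's theorem \cite{Mal}, the group of $\n$ has a lattice $\Gamma_0$ preserved by $e^{pD_0}$ for some integer $p>0$. Grade $\n$ as follows: $A_j\otimes T^i$ has degree $i-j$, $U^0$ has the dual grading, $z'$ and $y'$ have degree $-1$, and $z$, $y$, $\R^2$ have degree $0$. This is a Lie algebra grading, and $D_0$ has degree $1$. The automorphism $\sigma$ acting as $(2\pi)^k$ in degree $k$ satisfies $\sigma D_0\sigma^{-1}=2\pi D_0$. So $\sigma(\Gamma_0)\rtimes2\pi p\mathbb Z$ is a lattice.
\end{proof}

\section{Appendix}

The table specializes Theorems \ref{thm-cpx} and \ref{thm-bal} to the separated strongly unimodular algebras admitting complex structures. In the rows involving $H_k(b)$ we have $b\neq0$. The last column places the fifteen six-dimensional algebras and families of \cite{FP2}, in the notation used there.

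\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|p{4.3cm}|}
\hline
$\psi(S)$&$\chi(\z)$&Conditions&Balanced&Dimension six\\ \hline\hline
$0$&$B_1(0)$&$l=m=1$&no&$\h_3\oplus\s_{3.3}^0$, $\s_{4.7}\oplus\R^2$, $\s_{6.44}$, $\s_{6.52}^{0,b}$\\ \hline
$0$&$B_1(0)$&$l+m\geq3$&yes&$\s_{6.159}$, $\s_{6.162}^1$, $\s_{6.165}^a$, $\s_{6.166}^a$, $\s_{6.167}$\\ \hline
$0$&$e_2(0)$&$m=2$&yes&$\s_{5.16}\oplus\R$\\ \hline
$0$&$e_2(0)$&$m=1$&iff $H_1(0)$ occurs&$\s_{6.25}$\\ \hline
$0$&$e_k(b)$&all other cases&no&none\\ \hline
$H_k(b)+H_{k-1}(b)$&$B_1(0)$&$m=1$&no&$\s_{4.6}\oplus\R^2$, $\s_{6.51}^{a,0}$, $\s_{6.158}$, $\s_{6.164}^a$\\ \hline
$H_1(b)$&$B_1(\pm b)$&none&no&none\\ \hline
$C_2^\pm$&$B_1(0)$&$m\geq2$&no&none\\ \hline
$C_2^\pm$&$e_2(0)$&$m\leq2$&no&none\\ \hline
\end{tabular}
\end{center}

\end{document}
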